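\documentclass{amsart}
\usepackage{amssymb}

\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\l{{\mathfrak l}}
\def\k{{\mathfrak k}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title[Asymptotic values of hyperbolic monopoles in higher rank]{When is a hyperbolic monopole determined by its asymptotic value?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture that hyperbolic monopoles are determined by their asymptotic values, for every compact simple gauge group of rank at least two. We prove it, for masses of any size, whenever the symmetry breaking is Hermitian symmetric. Apart from one symplectic family, which remains open, this condition is also necessary.
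\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A Dirac monopole in hyperbolic space can be located from the sphere at infinity, where its flux is the visual measure of its centre. Its smooth non-abelian relatives are the solutions of the Bogomolny equation $d_A\Phi=*F_A$ over $\H^3$. Here $A$ is a connection with compact gauge group $G$ and $\Phi$ is a section of the adjoint bundle. At infinity $\Phi$ tends to the orbit of an element $\xi\in\g$, the mass, and $A$ tends to a connection $A_\infty$ over $S^2_\infty$ whose structure group is the centraliser $K_\xi$. The isomorphism class of $A_\infty$ is the {\em asymptotic value} of the monopole.

It has been conjectured that a hyperbolic monopole of given mass is determined by its asymptotic value. Braam and Austin \cite{BA} proved this for $SU(2)$ and integral mass. Norbury \cite{Nor} considered all groups and masses. His main theorem asserts that two disjoint compact sets of monopoles, parametrised by holomorphic maps, have different asymptotic values once the mass is small enough. The conjecture was later proved for $SU(2)$ and any mass by Norbury \cite{Nor2} and by Murray, Norbury and Singer \cite{MNS}.

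For $SU(N)$, Murray and Singer \cite{MS} showed that a monopole is determined by $A_\infty$ together with further off-diagonal boundary data. Chan \cite{Chan} states that the $U(1)^{N-1}$ connection alone suffices when the mass is integral with distinct eigenvalues.

We show that the answer depends on the pattern of symmetry breaking. A monopole splits according to the simple factors of $\g$, so we take $G$ to be simple and simply connected. Call $\xi\neq0$ {\em Hermitian symmetric} if ${\rm ad}(i\xi)$ has only one positive eigenvalue, or equivalently if $(G,K_\xi)$ is a Hermitian symmetric pair.

\begin{Theorem}\label{th:main}
Let $G$ be a compact simple Lie group and let $0\neq\xi\in\g$.

(a) If $\xi$ is Hermitian symmetric, then any two hyperbolic monopoles of mass $\xi$ with the same asymptotic value are gauge equivalent.

(b) Suppose that $\xi$ is not Hermitian symmetric, and is not an element of $\mathfrak{sp}(n)$ with eigenvalues $(im,0,\dots,0,-im)$. Then there are two gauge inequivalent hyperbolic monopoles of mass $\xi$ with the same asymptotic value.
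\end{Theorem}

Remarks: (i) The theorem decides every mass for every simple group other than $Sp(n)$, $n\geq2$. For $SU(N)$ the conjecture holds exactly when $\xi$ has two distinct eigenvalues. The only simple group for which it holds for all masses is $SU(2)$. We have not settled the family excluded in (b).

(ii) Part (a) assumes nothing about the size or integrality of the mass, the charge, or the genericity of the monopoles. It covers the Grassmannians, the quadrics, $Sp(n)/U(n)$, $SO(2n)/U(n)$ and the two exceptional spaces of $E_6$ and $E_7$. Its smallest case is the theorem of \cite{Nor2,MNS}.

(iii) Part (b) includes arbitrarily small masses and integral masses. So the main theorem of \cite{Nor} for general $G$, and the statement quoted from \cite{Chan}, cannot hold without further hypotheses. Proposition~\ref{th:su4} shows this by an elementary example.

Section~\ref{sec:one} contains that example. In Section~\ref{sec:hol} we identify the part of the scattering data that the asymptotic value records. We prove Theorem~\ref{th:main}(a) in Section~\ref{sec:herm} and Theorem~\ref{th:main}(b) in Section~\ref{sec:ex}. Section~\ref{sec:com} relates the results to Euclidean monopoles.

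\section{Charge one monopoles.}\label{sec:one}

We use the Hermitian quantities $\phi=-i\Phi$ and $\mu=-i\xi$ throughout.

For every $m>0$ there is an explicit spherically symmetric $SU(2)$ monopole of charge one, with $\phi(0)=0$, for which $\mu$ has eigenvalues $\pm m$ \cite{Nash}. Its asymptotic value is the rotation invariant connection on $\cO(-1)\oplus\cO(1)$, whatever the value of $m$. Adding a constant scalar to $\phi$ gives a $U(2)$ monopole $M(a,b)$ with any mass eigenvalues $a>b$.

\begin{proposition}\label{th:su4}
Let $\mu_1>\mu_2>\mu_3>\mu_4$ have sum zero. The $SU(4)$ monopoles
\[ M(\mu_1,\mu_3)\oplus M(\mu_2,\mu_4)\quad\text{and}\quad M(\mu_1,\mu_4)\oplus M(\mu_2,\mu_3)\]
have the same mass and asymptotic value, but different values of $|\Phi(0)|$. When $\mu_4=-\mu_1$ they are $Sp(2)$ monopoles with the same properties.
\end{proposition}
\begin{proof}
In both cases the eigenbundles of $\mu_1,\dots,\mu_4$ at infinity are $\cO(-1)$, $\cO(-1)$, $\cO(1)$, $\cO(1)$ with their invariant connections. For $M(a,b)$ we have $\phi(0)=(a+b)/2$. Hence the two values of ${\rm tr}\,\phi(0)^2$ differ by $(\mu_1-\mu_2)(\mu_3-\mu_4)\neq0$.

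If $\mu_4=-\mu_1$, the structure groups reduce to $U(2)\subset Sp(2)$ and $Sp(1)\times Sp(1)\subset Sp(2)$ respectively. The asymptotic value then consists of the eigenbundles of $\mu_1$ and $\mu_2$.
\end{proof}

The holomorphic maps of these two monopoles do not change when the mass is scaled down. The argument of \cite{Nor} needs the approximate monopoles of different maps to have different limits at infinity, and this fails for the present pair.

\section{Scattering and holomorphic maps.}\label{sec:hol}

We take the asymptotic conditions of \cite[Section 3]{Nor} as part of the definition of a monopole. In upper half space coordinates $(x_1,x_2,\rho)$ they say that near each boundary point there is a gauge in which
\begin{equation}\label{eq:decay}
\Phi-\xi,\quad A_{x_j}-(A_\infty)_{x_j},\quad \rho A_\rho\quad\text{are } O(\rho^c)
\end{equation}
for some $c\in(0,1]$, and so are their derivatives with respect to $\partial_{x_j}$ and $\rho\partial_\rho$.

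Write $\g^c=\n^-\oplus\l\oplus\n$ according to the sign of the eigenvalues of ${\rm ad}\,\mu$. Let $L$ be the complexification of $K=K_\xi$, and let $P=LN$ and $P^-=LN^-$ be the corresponding opposite parabolic subgroups.

Put $Q=\overline{\P^1}\times\P^1$, with points $(w,z)$ and holomorphic coordinates $\bar w,z$. The diagonal $\Delta$ is totally real, and $Z=Q-\Delta$ is the space of geodesics $\gamma$ running from $w$ to $z$. In any representation of $G$, the solutions of the scattering equation
\begin{equation}\label{eq:scat}
(\nabla_t+\phi)s=0
\end{equation}
along $\gamma$ form a holomorphic bundle over $Z$ \cite{Hit,Ati,MS}. The $\bar\partial$-operator in a $(0,1)$ direction with Jacobi field $J$ is $\nabla_J+\langle J,\dot\gamma\rangle\phi$. These bundles are associated to a holomorphic principal $G^c$-bundle $\cE$. The geodesics through $p\in\H^3$ form a rational curve, over which evaluation at $p$ trivialises $\cE$ holomorphically. The following fact is standard.

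\begin{lemma}\label{th:ward}
If $\cE_1\cong\cE_2$ then the two monopoles are gauge equivalent.
\end{lemma}
\begin{proof}
Over the curve of $p$ the isomorphism is a holomorphic map $\P^1\to G^c$, so it is a constant $g(p)$. Now $g$ intertwines (\ref{eq:scat}) for both orientations of every geodesic. It is therefore parallel and intertwines the Higgs fields. The same is true of the unitary factor in its polar decomposition.
\end{proof}

The solutions that are $O(e^{-\lambda t})$ as $t\to+\infty$, for varying $\lambda$, form a filtration. This reduces $\cE$ to $P$. The same condition as $t\to-\infty$ reduces $\cE$ to $P^-$.

Let $\cL_+$ and $\cL_-$ be the pull-backs to $Q$, by $z$ and by $w$, of the complexified $K$-bundle at infinity. They are holomorphic $L$-bundles by means of $A_\infty^{0,1}$ and $A_\infty^{1,0}$ respectively. For an $L$-module $U$ write $U_\pm$ for the associated vector bundles.

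Let $\Theta^\lambda$ be the line bundle over $Z$ of the trivial $U(1)$ monopole with $\phi=\lambda$. It is topologically trivial. {\em Twisting} will mean tensoring the $\lambda$-eigenspace of $\mu$, in each $L$-module, with $\Theta^\lambda$.

The next proposition extends to all groups the analytic continuation argument used for $SU(2)$ in \cite{Nor2,MNS}.

\begin{proposition}\label{th:D}
The two reductions are holomorphic, and their quotient $L$-bundles are the twists of $\cL_+$ and $\cL_-$. They are opposite outside a compact curve $S\subset Z$. The resulting isomorphism $D:\cL_+\to\cL_-$ over $Z-S$ is meromorphic on $Q$, holomorphic near $\Delta$ and equal to the identity on $\Delta$. In particular $D$ and $S$ depend only on $A_\infty$.
\end{proposition}
\begin{proof}
By (\ref{eq:decay}), near either end of $\gamma$ equation (\ref{eq:scat}) reads $\dot s=(-\mu+R)s$, where $R$ and its derivatives in $(w,z)$ are $O(e^{-c|t|})$. The standard asymptotic theory of such systems gives smooth families of solutions for which $e^{\lambda t}s$ converges, with its derivatives in $(w,z)$, to any prescribed vector in the $\lambda$-eigenspace of $\mu$. After tensoring with a trivial $U(1)$ monopole we may suppose $\lambda=0$. Then $\phi s\to0$, and the solution $\bar\partial s$ converges to $\bar\partial_{A_\infty}$ of the limit of $s$. This proves the first sentence.

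As $(w,z)$ approaches $\Delta$, the whole geodesic lies in a single gauge (\ref{eq:decay}) and $\int_\R|R|\,dt\to0$. Put $u=e^{\lambda t}s$, so that $\dot u=(\lambda-\mu)u+Ru$. Integrate the components with $\mu>\lambda$ from $-\infty$ and the others from $+\infty$. The resulting integral equation is a contraction. For each $v$ in the $\lambda$-eigenspace it has a bounded solution with $u(+\infty)=v$ and $\sup|u-v|=O(|v|\int|R|)$.

So near $\Delta$ the reductions are opposite, and $D$, which sends $u(+\infty)$ to $u(-\infty)$, tends to the identity. A real surface is removable for continuous holomorphic functions of two variables, so $D$ is holomorphic across $\Delta$. The reductions fail to be opposite exactly where the determinant of $D:\n_+\to\n_-$ vanishes. Finally, a meromorphic section over $Q$ that is holomorphic near $\Delta$ is determined by its restriction to $\Delta$, since $\Delta$ is totally real.
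\end{proof}

We identify meromorphic sections of $U_+$ and $U_-$ by means of $D$, and note three consequences.

\begin{itemize}
\item Parallel sections and parallel sub-bundles for $A_\infty$ are preserved by $D$, by continuation from $\Delta$. Conversely, suppose a meromorphic sub-bundle depends only on $z$ when viewed in $U_+$, and only on $w$ when viewed in $U_-$. Then it is preserved by both $A_\infty^{0,1}$ and $A_\infty^{1,0}$, so it is parallel.
\item Call $U$ a {\em top space} if it is the highest eigenspace of $\mu$ in a representation of $G$. Then, up to twisting, $U_+$ is a sub-bundle and $U_-$ a quotient of the bundle of solutions. So $D:U_+\to U_-$ is holomorphic on all of $Q$.
\item Call the lines $z=$ constant and $w=$ constant {\em $z$-lines} and {\em $w$-lines}. They all meet $\Delta$, so none lies in $S$, and each component of $S$ meets all of them.
\end{itemize}

Over the curve of $0\in\H^3$ the reduction to $P$ is a holomorphic map $f:\P^1\to G^c/P=G/K$. The holomorphic $L$-bundle at infinity is the pull-back by $f$ of $G^c/N\to G^c/P$. We quote the following theorem in the form given in \cite[Theorem 3.1]{Nor}. It is used only in Section~\ref{sec:ex}.

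\begin{theorem}[Jarvis and Norbury \cite{JN}]\label{th:diff}
The assignment $(A,\Phi)\mapsto f$ is a diffeomorphism from the space of monopoles of mass $\xi$, framed at $0$, to the space of holomorphic maps $\P^1\to G/K_\xi$.
\end{theorem}

Thus two monopoles are gauge equivalent exactly when their maps differ by an element of $G$, and an equivariant map gives a symmetric monopole.

\section{Hermitian symmetric masses.}\label{sec:herm}

In this section $\xi$ is Hermitian symmetric, so $\n$ and $\n^-$ are abelian and $\n$ is a top space. Fix the asymptotic value $A_\infty$ of some monopole, and let $\Gamma$ be its compact group of parallel gauge transformations.

The plan is as follows. Each monopole with asymptotic value $A_\infty$ is encoded by a vector $\sigma$ in a representation $\cB$ of $\Gamma^c$ that depends only on $A_\infty$ and $\xi$. We show that the orbit of $\sigma$ is open. A vector space contains at most one open orbit, and this gives the theorem.

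In a local trivialisation of the $P^-$-reduction, the $P$-reduction is $\exp(\sigma)P$ for a meromorphic function $\sigma$ with values in $\n^-$. Changing the trivialisation by $N^-$ adds a holomorphic function to $\sigma$. So the polar part of $\sigma$ is a global section of the twist of $\n^-_-(*S)/\n^-_-$, where $(*S)$ allows poles of any order along $S$. We call sections of this sheaf {\em polar sections}. Twists play no part in local calculations, and we omit them there.

Any polar section $x$ defines a $G^c$-bundle $\cE_x$ over $Z$. In a representation $W$ of $G$, its sections are the meromorphic sections $s$ of the twist of $W_-$ for which $\exp(x)s$ is holomorphic. The bundle $\cE_x$ has a $P^-$-reduction, and outside a finite set it has a $P$-reduction. Let $\cL_x$ be the untwisted quotient $L$-bundle of the latter. It equals $\cL_-$ off $S$, so it is defined on $Q$ outside a finite set. We have $\cE_\sigma=\cE$ and $\cL_\sigma=\cL_+$.

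For an eigenspace $U$ of $\mu$ in $W$, the bundle associated to $\cL_x$ extends to a vector bundle $U_x$ over $Q$. Over $Z$ it is the untwisted double dual of a graded piece of $\cE_x(W)$. By GAGA these bundles, and so $\cL_x$, are algebraic. For a top space,
\begin{equation}\label{eq:top}
U_x=\{v\in U_-\ |\ \exp(x)v\text{ is holomorphic}\}.
\end{equation}

\subsection*{Local structure}
At a smooth point of $S$, with local equation $t$, extend scalars to $O=k[[t]]$. Here $k$ is the algebraic closure of the field of meromorphic germs on the curve. {\em Integral} will mean having coefficients in $O$ in a frame of $\cL_-$. A meromorphic section with poles only on $S$ is holomorphic if it is integral at general points of $S$.

We need some standard facts \cite{Loos}. Let $\gamma_1,\dots,\gamma_r$ be a maximal set of strongly orthogonal long roots of $\n$, with $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$, and put $\gamma_0=0$. Every element of $\n^-$ is $L$-conjugate to some $f_1+\dots+f_s$. The weights of the span of the $h_i$ have the form $(\gamma_i+\gamma_j)/2$ on $\n$ and $(\gamma_i-\gamma_j)/2$ on $\l$, with $0\leq i,j\leq r$.

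There is a frame of $\cL_-$ over $O$ in which, modulo integral terms,
\begin{equation}\label{eq:normal}
\sigma=\sum_{a_i>0}t^{-a_i}f_i,\qquad a_1\geq\dots\geq a_r\geq0.
\end{equation}
To see this, conjugate the leading coefficient to $f=f_1+\dots+f_s$. The space $[\l,f]$ contains every non-zero eigenspace of $h_1+\dots+h_s$ in $\n^-$. Changing the frame order by order in $t$, we can therefore make the remaining terms commute with the first $s$ triples. Now repeat the argument in their centraliser.

A calculation in $SL_2$ shows that $\exp(\sigma)\exp(-\tau)t^\kappa\in G^c(O)$, where
\[\kappa=\sum a_ih_i,\qquad \tau=\sum_{a_i>0}t^{a_i}e_i.\]
So the root spaces of $\g_+$ are the lattices $t^{\beta(\kappa)}\g_\beta(O)$. Also $\tau$ modulo $\n_+$ is the polar part of the $P^-$-reduction relative to the $P$-reduction.

For $s\geq1$ put $H_s=\sum_{a_i\geq s}h_i$, so that $\kappa=\sum_sH_s$. Then $\beta(H_s)\in\{0,1,2\}$ for the roots of $\n$, and $\beta(H_s)\in\{0,\pm1\}$ for the roots of $\l$. With $\mathfrak t$ the Cartan subalgebra, define
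\[\Lambda=\mathfrak t(O)\oplus\bigoplus_\beta t^{c(\beta)}\g_\beta(O)=\Lambda^-\oplus\Lambda^0\oplus\Lambda^+,\qquad c(\beta)=\sum_s\lceil\beta(H_s)/2\rceil,\]
where the three summands lie in $\n^-$, $\l$ and $\n$.

\begin{lemma}\label{th:local}
$\Lambda$ is a Lie algebra that depends only on $D$. Moreover:

(i) $\sigma\in\Lambda^-\supset\n^-_-$, $\ \Lambda^0=\l_-\cap\l_+$, $\ \tau\in\Lambda^+$ and $\n_+\subset\Lambda^+\subset\n_-$;

(ii) $[[\sigma,\tau],x]-2x$ is integral for $x\in\Lambda^-$;

(iii) $[x,v]$ and $[x',[x,v]]$ are integral for $x,x'\in\Lambda^-$ and $v\in\n_+$.
\end{lemma}
\begin{proof}
The function $c$ is subadditive, so $\Lambda$ is a Lie algebra. Part (i) is read off from the weights. For (ii), we have $[\sigma,\tau]=-H_1$, and $\beta(H_1)=2$ whenever $\beta$ is a root of $\n$ with $c(-\beta)<0$.

For (iii) take root vectors $x,x',v$ of weights $-\alpha,-\alpha',\beta$. The index $s$ contributes $\beta(H_s)$ to the exponent of $t$ in $v$. To the exponent in $x$ it contributes $-1$ if $\alpha(H_s)=2$, and $0$ otherwise. If $[x,v]\neq0$ then $\beta-\alpha$ is a weight of $\l$, so $\alpha(H_s)=2$ forces $\beta(H_s)\geq1$. If $[x',[x,v]]=[x,[x',v]]\neq0$, the same holds for $\alpha'$. In that case $\alpha(H_s)=\alpha'(H_s)=2$ forces $\beta(H_s)=2$, since $\beta-\alpha-\alpha'$ is a weight of $\n^-$. So each $s$ makes a non-negative contribution in total.

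Finally, the elementary divisors of $\n_+\subset\n_-$ are the numbers $a_i+a_j$, with $a_0=0$ and with fixed multiplicities. They determine $a_1,a_2,\dots$ in turn. So two frames in which polar sections with the same $D$ take the form (\ref{eq:normal}) differ by an element of $L(O)\cap t^\kappa L(O)t^{-\kappa}$. This group is generated by the $O$-points of the maximal torus and the exponentials of root vectors in $\Lambda^0$, so it preserves $\Lambda$.
\end{proof}

Let $\cB$ be the space of polar sections that lie in $\Lambda^-$ at each smooth point of $S$. It is finite-dimensional because $S$ is compact. It carries an action of $\Gamma^c$, and it contains the polar section of every monopole of mass $\xi$ with asymptotic value $A_\infty$.

Conjugation of $\g^c$ with respect to $\g$ takes solutions of (\ref{eq:scat}) to solutions along the reversed geodesic. It exchanges the two reductions. So it gives an antilinear map $x\mapsto\bar x$, covering $(w,z)\mapsto(z,w)$, that exchanges $\n^-_-$ with $\n_+$ and $\sigma$ with $\tau$. It also exchanges $\Lambda^-$ with $\Lambda^+$, since $\Lambda^+$ is built from $(\tau,\cL_+)$ just as $\Lambda^-$ is from $(\sigma,\cL_-)$. By parts (i) and (iii) of Lemma~\ref{th:local}, the product
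\[\{x,y,x'\}=\tfrac12[[x,\bar y],x'],\]
which is symmetric in $x$ and $x'$, is well-defined on $\cB$. It makes $\cB$ a Hermitian Jordan triple on which $\Gamma$ acts by automorphisms. By part (ii), $\{\sigma,\sigma,x\}=x$.

\subsection*{Parallel sections}
The main step is to produce elements of the Lie algebra of $\Gamma^c$ from elements of $\cB$. This comes from the case of equality in an inequality of Bogomolov type.

\begin{proposition}\label{th:key}
Let $0\neq x\in\cB$. There is a parallel section $X$ of the bundle with fibre $i\k$, acting on $\n^-$ with eigenvalues at most $1$, such that $Xx=x$ and
\[\{x,y,x\}\neq0\quad\text{whenever}\quad 0\neq y\in\cB,\ Xy=y.\]
\end{proposition}
\begin{proof}
We estimate the Euler characteristic of $\g_x=\n^-_x\oplus\l_x\oplus\n_x$ from both sides.

{\em Lower bound.} For torsion-free sheaves on $Z$ identified meromorphically, and equal off $S$, put
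\[[\cF:\cF']=\chi(\cF/\cF\cap\cF')-\chi(\cF'/\cF\cap\cF').\]
This is additive over the graded pieces of a filtration by meromorphic sub-bundles. It is unchanged by tensoring with $\Theta^\lambda$, which has degree zero on each component of $S$.

Filter ${\rm ad}\,\cE_x$ by $\n^-\subset\n^-\oplus\l$. The graded sheaf is the twist of $\g_-$, so ${\rm ad}\,\cE_x$ has index zero relative to that twist. Filter it instead by $\n\subset\n\oplus\l$. The graded sheaf is now a subsheaf of finite colength in the twist of $\g_x$. Hence $[\g_x:\g_-]\geq0$. Since $\g_-$ is the pull-back of a bundle of degree zero over $\P^1$, we get
\begin{equation}\label{eq:lower}
\chi(Q,\g_x)\geq\chi(Q,\g_-)=\dim\g.
\end{equation}

{\em Upper bound.} Choose positive roots for $G$ that include those of $\n$. Let $\alpha_i$ be the simple roots and $\omega_i$ the fundamental weights. Over any field, a generically trivial bundle on $\P^1$ with split reductive structure group reduces to a maximal torus \cite{Har}. Apply this to $\cL_x$ over the field $\C(z)$. We obtain a rational reduction of $\cL_x$ to the Borel subgroup of $L$, and an $L$-dominant coweight $\nu$. On a general $z$-line the associated bundles split, compatibly with the reduction, into line bundles of degree $\beta(\nu)$, where $\beta$ runs over the weights.

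Let $\eta$ be the coweight that gives the degrees of the reduction on a general $w$-line. The reduction filters $\g_x$, and the graded pieces have finite colength in line bundles of bidegree $(\beta(\nu),\beta(\eta))$. Since $\chi(\cO(a,b))=(a+1)(b+1)$ and the roots occur in opposite pairs,
\begin{equation}\label{eq:upper}
\chi(Q,\g_x)\leq\dim\g+(\nu,\eta),
\end{equation}
where $(\cdot,\cdot)$ is the Killing form.

By (\ref{eq:top}) and Lemma~\ref{th:local}(iii) we have $\n_+\subset\n_x$. Since $\n_+$ is trivial on $z$-lines, $\beta(\nu)\geq0$ for the roots of $\n$. So $\nu$ is dominant for $G$.

Let $U^i$ be the top space of the representation with highest weight $\omega_i$, and let $v_i$ be its highest weight vector. The highest weight line in $U^i_x$ is a subsheaf of $U^i_-$, which is trivial on $w$-lines. Hence $\omega_i(\eta)\leq0$. Every term of
\[(\nu,\eta)=\sum_i\omega_i(\eta)(\nu,\alpha_i^\vee)\]
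is therefore non-positive. Comparing (\ref{eq:lower}) with (\ref{eq:upper}) gives
\begin{equation}\label{eq:equal}
\omega_i(\eta)=0\quad\text{whenever}\quad\alpha_i(\nu)>0.
\end{equation}

{\em The case of equality.} For each $i$ in (\ref{eq:equal}), the highest weight line is, on a general $w$-line, a subsheaf of degree zero of a trivial bundle. So as a line in $U^i_-$ it depends only on $w$, and it is saturated in $U^i_-$ at general points of $S$.

Let $\n'\subset\n$ be the sum of the root spaces with $\beta(\nu)>0$. We use the same name for the meromorphic sub-bundle that it defines through the reduction. The common stabiliser in $L$ of the lines just considered preserves $\n'$. So as a sub-bundle of $\n_-$ it depends only on $w$.

On a general $z$-line the quotient $\n_x/(\n'\cap\n_x)$ is trivial. The map from $\n_+$ to this quotient is thus a constant surjection of trivial bundles there. So as a sub-bundle of $\n_+$, $\n'$ depends only on $z$, and
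\begin{equation}\label{eq:sum}
\n_x=\n_++(\n'\cap\n_x)\quad\text{at general points of }S.
\end{equation}
It follows that $\n'$ is parallel, and so is its orthogonal complement $\n''$.

Now use a frame of $\cL_-$ adapted to the reduction. By saturation and (\ref{eq:top}), $xv_i$ is integral for each $i$ in (\ref{eq:equal}). If the root $\beta$ involves $\alpha_i$, then $\g_{-\beta}v_i\neq0$, and these vectors have distinct weights. So $x$ has no pole in $\g_{-\beta}$ when $\beta(\nu)>0$. That is, $x$ lies in the annihilator of $\n'$ in $\n^-$, which is $\overline{\n''}$. In particular $\n''\neq0$.

Let $Y=\sum[u_j,u_j^*]$, where $u_j$ runs over an orthonormal basis of $\n''$ at a point of $S^2_\infty$. This is a parallel section of $i\k$. In an adapted unitary frame it is dual to the sum of the roots of $\n''$. Let $I$ be the component of the subdiagram $\{\alpha_i\,|\,\alpha_i(\nu)=0\}$ that contains the simple root of $\n$. The roots of $\n''$ are the roots of $\n$ supported on $I$.

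Now $Y$ is a combination of all the coroots of $I$ with positive coefficients. By Weyl invariance it is annihilated by the simple roots of $\l$ in $I$. So $Y$ is positive on the simple root of $\n$, negative on the simple roots adjacent to $I$, and zero on the other simple roots. Supports of roots are connected, so the top eigenspace of $Y$ on $\n$ is exactly $\n''$. A negative multiple $X$ of $Y$ therefore acts on $\n^-$ with eigenvalues at most $1$, and with $1$-eigenspace $\overline{\n''}$. In particular $Xx=x$.

Finally suppose that $Xy=y$ and $\{x,y,x\}=0$. Choose a local representative of $\bar y$ in $\n''$. It lies in $\Lambda^+$, so $\bar y$ and $[x,\bar y]$ are integral. By assumption $[x,[x,\bar y]]$ is integral too. Hence $\bar y\in\n_x$ by (\ref{eq:top}). Projecting (\ref{eq:sum}) to $\n''$ gives $\bar y\in\n_+$, which means that $y=0$.
\end{proof}

\begin{proposition}\label{th:open}
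The orbit $\Gamma^c\sigma$ is open in $\cB$.
\end{proposition}
\begin{proof}
We use elementary Jordan theory \cite{Loos,FK}. Since $\{\sigma,\sigma,\cdot\}$ is the identity, $a\circ b=\{a,\sigma,b\}$ makes $\cB$ a Jordan algebra with unit $\sigma$ and antilinear involution $a^*=\{\sigma,a,\sigma\}$. By Proposition~\ref{th:key}, $\{a,a,a\}\neq0$ for $a\neq0$.

Let $y=y^*$. The unital subalgebra generated by $y$ is associative and stable under $*$, and in it $\{a,a,a\}=aa^*a$. So it has no nilpotent elements, and $*$ fixes each of its primitive idempotents $p_j$. Thus
\begin{equation}\label{eq:spec}
y=\sum\lambda_jp_j,\qquad\sigma=\sum p_j,\qquad\lambda_j\in\R.
\end{equation}
Hence the self-adjoint elements form a Euclidean Jordan algebra. The form $\langle a,b\rangle={\rm tr}\{a,b,\cdot\}$ is then a positive definite, $\Gamma$-invariant Hermitian form on $\cB$.

A parallel section $X$ of $i\k$ acts self-adjointly on $\cB$ and satisfies
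\begin{equation}\label{eq:der}
X\{a,b,c\}=\{Xa,b,c\}-\{a,Xb,c\}+\{a,b,Xc\}.
\end{equation}
Taking $a=b=c=\sigma$ shows that $X\sigma$ is self-adjoint. Taking $a=b=c=p_i$ shows that $Xp_i$ has no component in the Peirce zero space of $p_i$. So $\langle Xp_i,p_j\rangle=0$ for $i\neq j$.

Suppose that the vectors $X\sigma$ do not span $\cB$. Then some self-adjoint $y\neq0$, written as in (\ref{eq:spec}), is orthogonal to all of them. The parallel section $\mu$ acts on $\cB$ as a non-zero scalar, so $0=\langle\sigma,y\rangle=\sum\lambda_j\|p_j\|^2$. Therefore the $\lambda_j$ take both signs.

Apply Proposition~\ref{th:key} to $x=\sum_{\lambda_j>0}p_j$. By (\ref{eq:der}), the map $b\mapsto\{x,b,x\}$ sends the $\theta$-eigenspace of $X$ to its $(2-\theta)$-eigenspace. All eigenvalues are at most $1$, so the image of this map is fixed by $X$. If $\lambda_j>0$ then $p_j=\{x,p_j,x\}$, so $Xp_j=p_j$. If $\lambda_j<0$ then $\{x,p_j,x\}=0$, so $Xp_j\neq p_j$ and $\langle(1-X)p_j,p_j\rangle>0$. This gives the contradiction
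\[0=\langle(1-X)\sigma,y\rangle=\sum_{\lambda_j<0}\lambda_j\langle(1-X)p_j,p_j\rangle<0.\qedhere\]
\end{proof}

Now take two monopoles with asymptotic value $A_\infty$ and polar sections $\sigma_1,\sigma_2\in\cB$. Their $\Gamma^c$-orbits are Zariski open, so they coincide. An element of $\Gamma^c$ that takes $\sigma_1$ to $\sigma_2$ gives an isomorphism $\cE_{\sigma_1}\cong\cE_{\sigma_2}$. Lemma~\ref{th:ward} completes the proof of Theorem~\ref{th:main}(a).

\section{Monopoles with equal asymptotic values.}\label{sec:ex}

We construct three kinds of monopole whose asymptotic value has a symmetry that the monopole lacks. Together with Proposition~\ref{th:su4} they give Theorem~\ref{th:main}(b).

\begin{proposition}\label{th:su3}
For every $SU(3)$ mass with $\mu_1>\mu_2>\mu_3$ there are two inequivalent monopoles of charge $(2,1)$ with the same asymptotic value. Both have holonomy algebra $\mathfrak{su}(3)$.
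\end{proposition}
\begin{proof}
Use the upper half space, with base point at height $1$ above $z=0$. A flag in $\C^3$ is given by a vector $\ell$ and a covector $n$ with $n\cdot\ell=0$. For $\epsilon>0$ let $M_\epsilon$ be the monopole with holomorphic map
\[\ell(z)=(\epsilon,z,z^2),\qquad n(z)=(0,z,-1).\]
It is invariant under $z\mapsto e^{i\theta}z$, which acts over the vertical axis with three distinct weights. So along the axis the standard basis extends to a parallel frame in which $\phi$ is diagonal. The entries of $\phi$ lie in $[\mu_3,\mu_1]$, by the maximum principle applied to $d_A^*d_A\Phi=0$. Put $m=\mu_1-\mu_3$.

Let $v(z)$ be the holomorphic section of the $\mu_1$-eigenbundle $\cO(-2)$ at infinity that corresponds to $\ell(z)$. Put $\psi_1=\langle Dv(z),v(w)\rangle$, and define $\psi_2$ in the same way from $n$. These are polynomials, because $D$ is holomorphic on top spaces. By symmetry they depend only on $\zeta=z\bar w$:
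\[\psi_1=a_0+a_1\zeta+a_2\zeta^2,\qquad\psi_2=b_0+b_1\zeta.\]
On $\Delta$ they are the Hermitian metrics of the two line bundles at infinity. So they have real coefficients and they determine the asymptotic value. We look for $\epsilon$ with $a_0=a_2$ and $b_0=b_1$.

Consider the point of the axis at height $\sqrt T$. Along the ray from it to $z$, with arc length $t$, solve (\ref{eq:scat}) with $e^{\mu_1t}s\to v(z)$. The initial value of $s$ is an equivariant holomorphic map $\cO(-2)\to\C^3$, so it has the form $(c_0,c_1z,c_2z^2)$. The dual solution similarly has initial value $(0,d_1z,d_2)$, and $c_1d_1+c_2d_2=0$. Put
\[C_j(T)=T^j|c_j|^2,\qquad N_1(T)=T|d_1|^2,\qquad N_2(T)=|d_2|^2.\]
The geodesics through this point satisfy $\zeta=-T$. Solutions of (\ref{eq:scat}) for the two orientations of a geodesic have constant inner product. Evaluating it at $w$ and at the chosen point gives the first two of the identities
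\begin{equation}\label{eq:axis}
\psi_1(-T)=C_0-C_1+C_2,\qquad\psi_2(-T)=N_2-N_1,\qquad C_1N_1=C_2N_2.
\end{equation}

At $T=1$ we have $C_0=\epsilon^2$ and $C_1=C_2=N_1=N_2=1$. Hence $b_0=b_1$ and
\begin{equation}\label{eq:quad}
\psi_1(-T)=\epsilon^2T+(1-T)(a_0-a_2T).
\end{equation}
For $T<1$ it also follows that $N_2>N_1$, and so $C_1>C_2$.

The numbers $c_0,d_2$ come from solving (\ref{eq:scat}) down the axis, and $c_2,d_1$ from solving it up the axis. In particular the derivative of $\log|c_0|$ with respect to arc length downwards is $\mu_1$ minus an entry of $\phi$, so it lies in $[0,m]$. Also $|c_0|^2\to a_0$ as $T\to0$. The same holds for $c_2$ going upwards, with limit $a_2$. Therefore
\[C_0\leq a_0,\qquad 1\leq a_2,\qquad C_0(\tfrac12)\leq2^m\epsilon^2,\qquad C_2(2)\leq2^{m+2}.\]
If $a_0\geq a_2$, then (\ref{eq:axis}) and (\ref{eq:quad}) give
\[\tfrac14\leq\psi_1(-\tfrac12)\leq C_0(\tfrac12)\leq2^m\epsilon^2.\]
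If $a_0\leq a_2$, they give
\[2\epsilon^2+a_0\leq\psi_1(-2)\leq C_0(2)+C_2(2)\leq a_0+2^{m+2}.\]
So $a_0-a_2$ is negative for small $\epsilon$ and positive for large $\epsilon$.

For fixed $T$, the quantities $C_0,C_2,N_1,N_2$ are given by $\epsilon$ and by integrals of $\phi$ over a compact part of the axis. They are continuous in $\epsilon$ by Theorem~\ref{th:diff}. By (\ref{eq:axis}) so is $\psi_1$. Hence $a_0=a_2$ for some $\epsilon$.

For this $\epsilon$, both curvature forms at infinity are invariant under the rotation $z\mapsto1/z$. So $M_\epsilon$ and its image under this rotation have the same asymptotic value. However $n(\infty)\cdot\ell(0)=0$ while $n(0)\cdot\ell(\infty)\neq0$, and the rotation exchanges these conditions. The two monopoles are therefore inequivalent.

Let $\mathfrak h$ be the holonomy algebra. Since $d_A\Phi=*F_A$, the component of $\Phi$ orthogonal to $\mathfrak h$ is parallel. If $\mathfrak h$ were reducible on $\C^3$, the monopole would split and $\ell$ would lie in a proper subspace. If $\mathfrak h=\mathfrak{so}(3)$, the monopole would be isomorphic to its dual, and $\ell$ and $n$ would have equal degrees. So $\mathfrak h=\mathfrak{su}(3)$.
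\end{proof}

The other two examples use the inversion $\iota$ of $\H^3$ in the origin, which induces the antipodal map $z\mapsto\hat z$. If $M=(A,\Phi)$ is a monopole, so is $M^\iota=(\iota^*A,-\iota^*\Phi)$. For $G_2$ and $Spin(2n+1)$ it has the same mass. In the real vector representation, an eigenbundle $V$ of $M$ at infinity is replaced by $\iota^*\overline V$, and the holomorphic map $f(z)$ by $\overline{f(\hat z)}$.

Let $u(z)\in\R^3$ be the unit vector corresponding to $z$. Let $q(z)\subset u(z)^\perp\otimes\C$ be the null line that varies holomorphically. Then $q\cong\cO(-2)$, $q^\perp\cong\cO(-1)^2$ and $\overline{q(\hat z)}=q(z)$. The vector $u$ is a holomorphic section of $q^\perp/q$.

\begin{proposition}\label{th:g2}
Let $G=G_2$ and let $\mu$ be a multiple of a short root. There are two inequivalent monopoles of this mass with the same asymptotic value.
\end{proposition}
\begin{proof}
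On $\C^7$ the eigenvalues of $\mu$ are $\pm2m,\pm m,\pm m,0$, and $G^c/P$ is the quadric of null lines. The group $K=U(2)$ acts faithfully on the $m$-eigenspace. So the asymptotic value is the connection on the rank two eigenbundle $V_m$, whose determinant is $V_{2m}$.

The diagonal $SO(3)\subset SO(4)\subset G_2$ acts on $\R^7$ as $(\R^3\otimes\R^2)\oplus\R$. It splits $\g_2$ into irreducible pieces of dimensions $3,3,3,5$, so its centraliser is finite. For $v\in\P^1$, the map $f_v(z)=q(z)\otimes v$ gives a spherically symmetric monopole $M_v$, and $M_v^\iota=M_{\bar v}$.

The stabiliser of $z$ has weights $0,\pm1$ on $\C^7$, and has weight $1$, say, on $V_{2m}$. So it has weights $1,0$ on $V_m$. An invariant unitary connection on this homogeneous bundle is given by one off-diagonal complex number, whose phase can be gauged away. The operation $V\mapsto\iota^*\overline V$ preserves its modulus. Hence $M_v$ and $M_{\bar v}$ have the same asymptotic value.

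Suppose that $v\neq\bar v$ and that $g\in G_2$ takes $f_v$ to $f_{\bar v}$. A linear map of $\C^3$ that fixes every $q(z)$ is a scalar. So $g$ maps $\C^3\otimes v$ to $\C^3\otimes\bar v$ by a scalar, and since it is real it commutes with $SO(3)$. Thus $\bar v$ is the image of $v$ under one of finitely many M\"obius transformations. This fails for general $v$.
\end{proof}

\begin{proposition}\label{th:spin}
Let $G=Spin(2n+1)$ with $n\geq3$, and let $\mu$ have eigenvalues $\pm m$, each $n$ times, on $\C^{2n+1}$. There are two inequivalent monopoles of this mass with the same asymptotic value.
\end{proposition}
\begin{proof}
Here $G^c/P$ is the space of isotropic $n$-planes. The asymptotic value is the Hermitian holomorphic bundle $V=V_m$, and holomorphically $V$ is the pull-back of the tautological bundle.

First let $n=3$. Let the icosahedral group $H\subset SO(3)$, with irreducible representations ${\bf1},{\bf3},{\bf3'},{\bf4},{\bf5}$, act on $\R^7={\bf3}\oplus{\bf3'}\oplus{\bf1}$. For its double cover, ${\rm Sym}^7\C^2={\bf2'}\oplus{\bf6}$. The pencil ${\bf2'}$ has no base points, since every orbit in $S^2$ has at least twelve points. So there is a unique equivariant holomorphic map $\pi$ of degree seven from the unit sphere of ${\bf3}$ to that of ${\bf3'}$. It is the icosahedral map of \cite{HMS}. By uniqueness it commutes with the antipodal maps.

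Let $e$ be a unit vector in ${\bf1}$. For non-zero $c_j$ with $c_1^2+c_2^2+c_3^2=0$, let $M_c$ be the $H$-symmetric monopole with holomorphic map
\[V_c(z)=q(z)\oplus q(\pi z)\oplus\C\big(c_1u(z)+c_2u(\pi z)+c_3e\big).\]
The bundle $V_c$ is an extension of $\cO$ by $\cO(-2)\oplus\cO(-14)$. The second component of the extension class is $c_2$ times the class of $\pi^*q^\perp$. It is a non-zero invariant element of $H^1(\cO(-14))=({\rm Sym}^{12}\C^2)^*$. The invariant binary form of degree twelve is unique up to scale, so multiplication by it maps this element to a generator of $H^1(\cO(-2))$. We can therefore remove the first component of the class, and equivariantly
\[V_c\cong q\oplus\pi^*q^\perp\cong\cO(-2)\oplus\cO(-7)^2.\]

Since $V$ is a top space, $D$ is holomorphic on it. So the metric on $V$ is given by an $H$-invariant Hermitian form on the dual of
\[H^0(V^*)={\bf3}\oplus({\bf1}\oplus{\rm Sym}^{14}\C^2)={\bf3}\oplus({\bf1}\oplus{\bf3}\oplus{\bf3'}\oplus{\bf4}\oplus{\bf5}).\]
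Such a form consists of a real number for each of the six summands, and one complex number that pairs the two copies of ${\bf3}$.

Complex conjugation lifts the antipodal map to an involution of $q\oplus\pi^*q^\perp$. The form belonging to $M_c^\iota$ is the transform by this involution of the form belonging to $M_c$. The involution commutes with $H$ and preserves $q$ and $\pi^*q^\perp$, so it preserves each of the six summands. It therefore fixes the real numbers and the modulus of the complex number. The phase is restored by multiplying $q$ by a constant. Hence $M_c$ and $M_c^\iota$ have the same asymptotic value.

Now $M_c^\iota=M_{c'}$ with $c'=(-\bar c_1,-\bar c_2,\bar c_3)$. Suppose that $g\in O(7)$ takes $V_c$ to $V_{c'}$. It fixes $q$, the only line sub-bundle of degree $-2$, so it acts as $\pm1$ on ${\bf3}$. It then fixes $V_c\cap{\bf3}^\perp=\pi^*q$, so it acts as $\pm1$ on ${\bf3'}$, and hence on ${\bf1}$. Thus $(\bar c_j^2)$ is proportional to $(c_j^2)$. This is false when the $c_j^2$ are the three cube roots of unity.

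For $n>3$, add a constant maximal isotropic subspace of $\C^{2n-6}$ to both maps. This adds the same flat summand to both monopoles. The added subspace is the intersection of all the values of either map. So an equivalence would preserve it and its conjugate, and would restrict to $\C^7$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Suppose that the root system of $G$ has a closed subsystem of type $A_2$ or $B_2$ none of whose roots vanishes on $\xi$. Write $\xi=\xi'+\xi''$, where $\xi'$ is a regular element of the corresponding subalgebra and $\xi''$ commutes with that subalgebra. Take the pair of monopoles of mass $\xi'$ from Proposition~\ref{th:su3} or Proposition~\ref{th:su4}, and add the constant $\xi''$ to their Higgs fields. This gives two $G$-monopoles of mass $\xi$ with the same asymptotic value.

They remain inequivalent. In type $B_2$ they have different values of $|\Phi(0)|$. In type $A_2$ an equivalence would preserve the holonomy algebra $\mathfrak{su}(3)$. It would therefore identify one $SU(3)$ monopole with the other or with its dual. The first is excluded by Proposition~\ref{th:su3}, and the second because the dual has charge $(1,2)$.

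It remains to go through the root systems. Since $\xi$ is not Hermitian symmetric, $\n$ is not abelian.

If $G$ is simply laced, then $\n$ has roots $\alpha,\beta,\alpha+\beta$, and they span the required $A_2$.

In types $B_n$ ($n\geq3$) and $C_n$ ($n\geq2$), write $\mu=(\mu_1\geq\dots\geq\mu_n\geq0)$ in the standard coordinates $\varepsilon_i$. Two different non-zero entries give a suitable $B_2$. Otherwise $\mu$ has $k$ equal non-zero entries. If $1<k<n$, then $\varepsilon_1-\varepsilon_n$ and $\varepsilon_2+\varepsilon_n$ span a suitable $A_2$. For $B_n$, the case $k=1$ is Hermitian symmetric and $k=n$ is Proposition~\ref{th:spin}. For $C_n$, the case $k=n$ is Hermitian symmetric and $k=1$ is the excluded family.

In $F_4$ the long roots form a $D_4$. It contains a suitable $A_2$ unless $\mu$ is Hermitian symmetric for it. In that case $\mu$ is conjugate in $F_4$ to a multiple of $(1,0,0,0)$, and the short roots $\frac12(1,1,1,1)$ and $\frac12(1,-1,-1,-1)$ span a suitable $A_2$.

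In $G_2$ the long roots form a suitable $A_2$ unless $\mu$ is a multiple of a short root. That case is Proposition~\ref{th:g2}.
\end{proof}

\section{Comparison with Euclidean monopoles.}\label{sec:com}

Hyperbolic geometry enters through Proposition~\ref{th:D}. A geodesic can shrink to a point of $S^2_\infty$, and these limits fill out a totally real surface on which the scattering data reduce to $A_\infty$. Thus the asymptotic value carries the same information as $D$. When $K$ is a torus, $D$ amounts to the list of spectral curves, one for each simple root. Euclidean monopoles also have spectral curves, but their connections at infinity do not detect them.

The failure of uniqueness, on the other hand, has a Euclidean counterpart. The spectral data of Hurtubise and Murray \cite{HM} include, besides the curves, a division of their intersection points into two sets. For $SU(3)$ and charge $(2,1)$, Houghton, Irwin and Mountain \cite{HIM} show that when the charge two Nahm data are fixed up to conjugation, the third monopole ranges over an ellipsoid. One axis of this ellipsoid can vanish, and then two configurations have the same curves. This suggested Proposition~\ref{th:su3}.

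For the family excluded from Theorem~\ref{th:main}, neither of our methods applies. The algebra $\n$ is a Heisenberg algebra, so polar sections cannot be added, and none of the examples above embeds. We expect uniqueness there.

\begin{conjecture}
A hyperbolic $Sp(n)$ monopole whose mass has eigenvalues $(im,0,\dots,0,-im)$ is determined by its mass and its asymptotic value.
\end{conjecture}

\end{document}
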